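# Rational Half-Spaces and Biautomatic Extensions

Claude

*Autonomous unpublished manuscript*

In [NR1] Neumann and Reeves, building on work of Gersten, use "regular 2-cocycles" to carry a biautomatic structure from a group $G$ up to an extension
$$1\to A\to E\xrightarrow{\ \pi\ }G\to 1 .$$
Here $A$ is finitely generated abelian and the extension is *virtually central*: the kernel $H$ of the action of $G$ on $A$ has finite index. Their Theorem A asserts that $E$ is biautomatic exactly when the class of the extension is $L$-regular for some biautomatic structure $L$ on $G$.

The hard half is the necessity of this condition. It is deduced in [NR1] from the proof of Mosher's theorem [M] that central quotients of biautomatic groups are biautomatic. That proof classifies the central loops of a word acceptor, passes to induced structures on centres of centralizers [GS], and applies the Neumann–Shapiro triangulation [NS]. We give a direct argument that needs none of these steps. To a central element $z$ we attach a rational "half-space" $P\subset E$ satisfying one inclusion, $xPyz^m\subset P$ for generators $x,y$. The boundary of $P$ is the section we want.

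**Theorem A.** *Let $E$ be a virtually central extension of $G$ by a finitely generated abelian group $A$.*

1. *If the class of the extension is $L$-regular for some biautomatic structure $L$ on $G$, then $E$ is biautomatic.*
2. *The converse holds if $A$, or a subgroup of finite index in $A$, is central in $E$.*
3. *For any action, if $E$ is biautomatic then $H$ has a biautomatic structure for which the restriction of the class to $H$ is regular.*

**This falls short of the assertion in [NR1] in one respect:** part 3 gives a structure on $H$, where they claim one on $G$. Their proof has a gap at this point. Its last paragraph applies the central case to $H$ and then invokes their Corollary 2.7. That corollary presupposes a biautomatic structure on $G$ inducing the given one on $H$, and none has been produced. Whether a finite extension of a biautomatic group is biautomatic is Open Question 4.1.5 of [ECHLPT] (see also [LM, §8]), and we know of no answer. We can neither close the gap nor refute the assertion; Section 4 exhibits the obstacle. The applications to Fuchsian and hyperbolic groups in [NR1] and [NR2] need only part 1 and are unaffected.

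The construction for part 1 is that of [NR1]. In part 2, the condition defining $P$, the pigeonhole argument on word differences, and the removal of one cyclic subgroup at a time come from [M]. The bound on conjugates used to show $P\neq\emptyset$ is the idea behind the rationality of centralizers in [GS], and Corollary 3.2 ends with the symmetry argument of [NR2, Lemma 2.3]. The simplification comes from treating $P$ as a whole. Once $P$ has a single element, the inclusion gives both a representative of every coset and the fellow-traveller property.

## 1. Basic Definitions

Let $X$ be a finite alphabet mapping onto a symmetric generating set of $G$, and let $d$ be the left-invariant word metric. A word $w$ has length $|w|$ and value $\bar w$. We write $w(t)$ for the value of its prefix of length $t$, with $w(t)=\bar w$ for $t\ge|w|$. Word acceptors are deterministic.

A *biautomatic structure* is a regular language $L\subset X^*$ mapping onto $G$ such that for all $f,f'\in G$ there is a constant $K$ with
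$$d\big(f\,u(t),\,v(t)\big)\le K\quad\text{for all } t,\ \text{whenever } u,v\in L \text{ and } f\bar uf'=\bar v. \tag{1}$$
By the triangle inequality it is enough to require this for $f,f'\in\bar X\cup\{1\}$. The structure has *uniqueness* if $L\to G$ is bijective. A set $T\subset G$ is *$L$-rational* if $L_T=\{w\in L:\bar w\in T\}$ is regular.

We quote three facts from [ECHLPT].

- Every biautomatic structure contains one with uniqueness (Theorem 2.5.1).
- Subgroups of finite index in biautomatic groups are biautomatic (Theorem 4.1.4).
- Finitely generated virtually abelian groups are biautomatic (Corollary 4.2.4).

The next lemma is also standard.

**Lemma 1.1.** *Let $L$ be a biautomatic structure with uniqueness. The $L$-rational sets are closed under Boolean operations and right translation. For fixed $f,f'$, the lengths of $u$ and $v$ in (1) differ by a bounded amount.*

*Proof.* Boolean operations preserve regular languages. The pairs $(u,v)\in L_T\times L$ with $\bar uf'=\bar v$ are recognized by a synchronous two-tape automaton that stores $u(t)^{-1}v(t)$. Projecting to $v$ shows that $Tf'$ is rational when $T$ is.

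Once the shorter of $u,v$ has ended, the longer stays in a ball of radius $K$. It cannot repeat both its position and its state in the acceptor, since deleting the intervening subword would contradict uniqueness. ∎

We write $A$ multiplicatively and put $a^f=f^{-1}af$. The cocycles in the class of the extension are the functions $\sigma$ defined by $s(g)s(h)=s(gh)\sigma(g,h)$, where $s\colon G\to E$ is a section. Following [NR1], $\sigma$ is *weakly bounded* if $\sigma(\bar X,G)$ and $\sigma(G,\bar X)$ are finite. It is *$L$-regular* if, in addition, each set $\{g:\sigma(g,\bar x)=a\}$ with $x\in X$ and $a\in A$ is $L$-rational. A class is $L$-regular if it contains such a cocycle.

Call a transversal $S$ for $A$ in $E$ *Lipschitz* if for all $f,f'\in E$ there is a finite set $F\subset A$ with
$$fSf'\subset SF. \tag{2}$$

**Lemma 1.2.** *The cocycle of a section $s$ is weakly bounded if and only if $S=s(G)$ is Lipschitz.*

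*Proof.* Consider the elements $f$ such that $fS\cup Sf\subset SF$ for some finite $F\subset A$. They form a submonoid because $A$ is normal, and $S$ is Lipschitz exactly when this submonoid is $E$. It contains $A$ because the action is finite. It contains $s(\bar X)$ exactly when $\sigma$ is weakly bounded. Finally, $A$ and $s(\bar X)$ generate $E$ as a monoid. ∎

## 2. From Regular Cocycles to Biautomatic Structures

**Lemma 2.1.** *Let $L$ be a biautomatic structure with uniqueness on $G$, and let $\phi$ be a map from $G$ to a group, with $\phi(1)=1$. Suppose each function $\delta_x(g)=\phi(g)^{-1}\phi(g\bar x)$, $x\in X$, takes finitely many values, each on a rational set. For $w=x_1\cdots x_n$, let $w^\phi$ be the word whose $t$-th letter is $\delta_{x_t}(w(t-1))$, so that $w^\phi(t)=\phi(w(t))$. Then $\{w^\phi:w\in L_U\}$ is regular for every rational $U$.*

*Proof.* Any prefix $p$ of a word of $L$ can be completed to a word $pr\in L$ with $r$ of bounded length. So for rational $T$, the prefixes with value in $T$ form a finite union of regular languages $\{p:pr\in L_{T\bar r}\}$. Run acceptors for these prefix languages in parallel, as $T$ ranges over the fibres of the $\delta_x$. This gives a finite state transducer computing $w\mapsto w^\phi$, and transducers preserve regularity. ∎

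**Proposition 2.2.** *If $L$ is biautomatic and the cocycle $\sigma$ of a section $s$ is $L$-regular, then $E$ is biautomatic.*

*Proof.* We may assume that $L$ has uniqueness. The increments $s(g)^{-1}s(g\bar x)=s(\bar x)\sigma(g,\bar x)^{-1}$ are as in Lemma 2.1, and $s(G)$ is Lipschitz. Both properties survive replacing $s$ by $s(1)^{-1}s$, so assume $s(1)=1$. Put $\alpha_g=w^s$, where $w\in L$ represents $g$.

Let $Q=G/H$, and choose a biautomatic structure with uniqueness on the virtually abelian group $A\rtimes Q$. The cosets of $A$ are rational, since an automaton can record the image of a word in $Q$. The increments of the map $\phi(aq)=a$ are constant on these cosets, so Lemma 2.1 applies to $\phi$. For $a\in A$ put $\beta_a=w^\phi$, where $w$ represents $a$. The path $\beta_a$ lies in $A$ and stays uniformly close to $w$. Hence (1), applied to the pair $(bq^{-1},q)$, shows that for fixed $b\in A$ and $q\in Q$,
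$$b\,\beta_a(t)^q\ \text{ and }\ \beta_{ba^q}(t)\ \text{ differ by an element of a fixed finite subset of }A. \tag{3}$$

The words $\alpha_g\beta_a$ form a regular language mapping onto $E$. To verify (1), fix $f,f'\in E$, and let $\approx$ denote distance bounded in terms of $f,f'$. Suppose $f\,s(g)a\,f'=s(g')a'$. By (2), $fs(g)f'=s(g')b$ with $b$ in a finite set, and then $a'=ba^{f'}$. Let $w,w'\in L$ represent $g,g'$. By (2) and the fellow-traveller property of $L$,
$$f\alpha_g(t)\approx s\big(\pi(f)w(t)\big)\approx s\big(w'(t)\big)=\alpha_{g'}(t).$$
By (3),
$$fs(g)\beta_a(t)\approx fs(g)\beta_a(t)f'=s(g')\,b\,\beta_a(t)^{f'}\approx s(g')\beta_{a'}(t).$$
The lengths of $\alpha_g$ and $\alpha_{g'}$ differ by a bounded amount, by Lemma 1.1. So the two estimates combine to give (1). ∎

## 3. Half-Spaces and Regular Cocycles

Let $M\subset X^*$ be a biautomatic structure with uniqueness on $E$, accepted by an automaton with $N$ states. Let $K$ satisfy (1) for all $f,f'\in\bar X\cup\{1\}$, and let $B$ be the ball of radius $K$ about $1$.

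A *central loop* at a state is a word with central value that leads from that state to itself. For $w\in M$, let $C(w)$ be the monoid generated by the values of the central loops at the states visited by $w$. Fix a central element $z$ of infinite order, and define
$$P=\{\bar w:\ w\in M,\ \ z^k\in C(w)\text{ for some }k\ge1\}.$$

**Proposition 3.1.** *The set $P$ is $M$-rational and is neither empty nor all of $E$. There is $m\ge1$ such that*
$$xPy\,z^m\subset P\quad\text{for all }x,y\in\bar X\cup\{1\}. \tag{4}$$

*Proof.* The monoid $C(w)$ depends only on the set of states visited by $w$, which an automaton can record. So $P$ is rational. Also, only finitely many monoids occur, so one exponent $k\ge1$ satisfies $z^k\in C(w)$ for all $w\in M_P$. Put $R=N|B|$ and $m=kR$.

*The inclusion.* Let $w\in M_P$, and write $z^k=\bar c_1\cdots\bar c_r$ with each $c_i$ a central loop at a state visited by $w$. For each $i$, insert the block $c_i^R$ into $w$ at a visit to that state. The result is a word $u\in M$ with $\bar u=\bar wz^m$ and $|u|>|w|$. Let $v\in M$ represent $x\bar uy$.

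Fix $i$, and let $t_0,\dots,t_R$ be the times that divide the block $c_i^R$ of $u$ into copies of $c_i$. At each of these times record the state of $v$ (its final state, if $v$ has ended) and the element $v(t)^{-1}xu(t)\in B$. Two records agree, say at $t_j$ and $t_{j'}$ with $j<j'$, with common element $b$. The part of $v$ read between these times is then a loop, and its value is
$$v(t_j)^{-1}v(t_{j'})=b\,\bar c_i^{\,j'-j}\,b^{-1}=\bar c_i^{\,j'-j}.$$
Hence $\bar c_i^{\,R!}\in C(v)$. Multiplying over $i$ gives $z^{kR!}\in C(v)$, so $x\bar wyz^m=\bar v\in P$.

*$P$ is not all of $E$.* We have just seen that every element of $Pz^m$ has its word in $M$ longer than some other word of $M$. So the value of a shortest word of $M$ lies outside $Pz^m$.

*$P$ is not empty.* Suppose $w\in M$ has central value. Applying (1) to $x\bar wx^{-1}=\bar w$ gives $w(t)^{-1}xw(t)\in B$ for all $x\in\bar X$ and all $t$. So conjugation by $w(t)$ is one of at most $|B|^{|X|}$ automorphisms. Put $D=N|B|^{|X|}$. If $|w|\ge D$, two of the times $0,\dots,D$ have the same state and the same automorphism. Thus $w$ contains a nonempty central loop of length at most $D$. Deleting it leaves a word of $M$ that has central value and visits no new state.

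Apply this repeatedly to the word $w_n\in M$ representing $z^n$, for $n\ge1$. If $c_1,\dots,c_r$ now lists all words of length at most $D$ with central value, we obtain
$$z^n=\bar p_n\,\bar c_1^{\,e_1(n)}\cdots\bar c_r^{\,e_r(n)},\qquad |p_n|<D,\quad e_i(n)\ge0,$$
where $e_i(n)>0$ only if $c_i$ is a loop at a state visited by $w_n$. Pass to a subsequence on which $p_n$ is constant and every $e_i(n)$ is nondecreasing. For $n<n'$ in this subsequence,
$$z^{n'-n}=\prod_i\bar c_i^{\,e_i(n')-e_i(n)}\in C(w_{n'}).$$
Therefore $z^{n'}\in P$. ∎

**Corollary 3.2.** *Put $\zeta=z^m$. Then $S=P\setminus P\zeta$ is an $M$-rational Lipschitz transversal for $\langle\zeta\rangle$.*

*Proof.* The set $S$ is rational by Lemma 1.1. Iterating (4) gives
$$fPf'\zeta^{\,l}\subset P\quad\text{whenever }f,f'\text{ have word length at most }l. \tag{5}$$
Choose $p\in P$ and $o\notin P$, and let $g\in E$. For large $l$, (5) gives $g\zeta^l=(gp^{-1})p\,\zeta^l\in P$. It also gives $g\zeta^{-l}\notin P$, since otherwise $o=(og^{-1})(g\zeta^{-l})\zeta^l\in P$. As $P\zeta\subset P$, the set $\{n:g\zeta^n\in P\}$ consists of all integers from some point on. So $S$ is a transversal, and for $s\in S$ we have $s\zeta^n\in P$ exactly when $n\ge0$.

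Now suppose $fsf'=s'\zeta^n$ with $s,s'\in S$ and $f,f',l$ as in (5). Then $s'\zeta^{\,l+n}=fsf'\zeta^l$ and $s\zeta^{\,l-n}=f^{-1}s'f'^{-1}\zeta^l$ both lie in $P$. Hence $|n|\le l$, which is (2). ∎

**Proposition 3.3.** *Let $A$ be a finitely generated abelian normal subgroup of $E$, and suppose a subgroup of finite index in $A$ is central in $E$. Then $A$ has an $M$-rational Lipschitz transversal. For any such transversal $S$, the language $M_S$ is a biautomatic structure with uniqueness on $E/A$.*

*Proof.* We prove the last statement first. Suppose $u,v\in M_S$ and $f\bar uf'=\bar va$ with $a\in A$. By (2), $a$ lies in a finite set depending only on $f,f'$. Apply (1) to the finitely many pairs $(f,f'a^{-1})$ and project to $E/A$.

For existence we use induction on the rank of $A$. If $A$ is finite, the same reasoning shows that $M$ itself is a biautomatic structure on $E/A$. Choose a sublanguage with uniqueness on $E/A$. Its values in $E$ form a rational transversal, and (2) holds with $F=A$.

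If $A$ is infinite, choose a central $z\in A$ of infinite order. Let $S_1$ be the transversal for $Z=\langle z^m\rangle$ from Corollary 3.2. Then $M_1=M_{S_1}$ is a biautomatic structure with uniqueness on $E/Z$. By induction, $A/Z$ has an $M_1$-rational Lipschitz transversal $S_2\subset E/Z$. Let $S$ be the set of elements of $S_1$ that project into $S_2$. It is a transversal for $A$, and $M_S=(M_1)_{S_2}$ is regular.

Fix $f,f'$. Since $S_2$ is Lipschitz, every $s\in S$ satisfies $fsf'=s'ca$, where $s'\in S$, $c\in Z$, and $a$ lies in a fixed finite subset of $A$. Then $fs(f'a^{-1})=s'c$ with $s,s'\in S_1$. Since $S_1$ is Lipschitz, $c$ also lies in a fixed finite set. So $S$ is Lipschitz. ∎

*Proof of Theorem A.* Part 1 is Proposition 2.2.

For part 2, choose a biautomatic structure $M$ with uniqueness on $E$, and take $S$ from Proposition 3.3. Then $L=M_S$ is a biautomatic structure on $G$. Let $s$ be the section with image $S$. Its cocycle $\sigma$ is weakly bounded by Lemma 1.2. For $h\in G$ and $a\in A$, we have $\sigma(g,h)=a$ exactly when $s(g)s(h)a^{-1}\in S$. The $L$-words for these elements $g$ are the $M$-words with value in
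$$S\cap S\,a\,s(h)^{-1},$$
and this set is $M$-rational by Lemma 1.1. So $\sigma$ is $L$-regular.

For part 3, the subgroup $\pi^{-1}(H)$ has finite index in $E$, so it is biautomatic. It is a central extension of $H$ by $A$, and part 2 applies. ∎

## 4. Questions

Can $H$ be replaced by $G$ in part 3? We do not know, even for $A=\mathbb Z$, whether $G$ must be biautomatic. For hyperbolic $G$ the answer is yes, because every class is then regular [NR2, Theorem 1.3].

Both Mosher's argument and ours find a Lipschitz transversal among the rational subsets of a given structure on $E$. The following example, which is not used above, shows that this can be impossible when $A$ is only virtually central. The example is a split extension of a virtually abelian group, so it does not refute the assertion of [NR1].

*Example 4.1.* Let $E=\mathbb Z^3\rtimes\langle q\rangle$, where $q$ is the involution $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$, and let $A$ be the $x_3$-axis. List the nonzero integer vectors $(i,0,k)$ with $|i|,|k|\le1$ in cyclic order as $b_1,\dots,b_8,b_9=b_1$, starting with $b_1=(1,0,-1)$ and $b_2=(1,0,0)$. Put $a=(0,1,1)$ and $c=(0,1,0)$. The unimodular cones spanned by
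$$(a,b_i,b_{i+1})\ \ (1\le i\le4),\qquad (c,b_i,b_{i+1})\ \ (5\le i\le8),\qquad (a,c,b_1),\qquad (a,c,b_5),$$
together with their images under $q$, triangulate $\mathbb R^3$.

No cone has two vertices in the same $q$-orbit, so an ordering of the orbits orders the vertices of every cone. As in [NS], represent each $v\in\mathbb Z^3$ by a word $v_1^{n_1}v_2^{n_2}v_3^{n_3}$ in the ordered vertices of a cone containing it. Append $q$ to represent $vq$. The position at time $t$ is a $q$-equivariant, continuous, piecewise linear function of $(v,t)$ with finitely many pieces. So these words form a biautomatic structure $M$ with uniqueness.

Suppose $S$ is an $M$-rational Lipschitz transversal for $A$. Then $S\cap\mathbb Z^3$ is the graph of a Lipschitz function $h(x_1,x_2)$. By (2) with $f=f'=q$, the values $h(x_1,0)$ are bounded. No word of $M_S$ has all three exponents large, for pumping them independently would give two points of $S$ in one coset of $A$. So the graph stays near the two-dimensional cones.

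Extend $h$ to a Lipschitz function on $\mathbb R^2$, and let $h_\infty$ be a subsequential limit of the functions $h(n\,\cdot)/n$. It is Lipschitz, it vanishes on $x_2=0$, and its graph lies in the two-dimensional cones. Thus $\psi(t)=h_\infty(t,1)$ is bounded and continuous, and
$$\psi(t)\in\{1+t,\ 1,\ 1-t,\ -t\}\ \text{ for } t>0,\qquad \psi(t)\in\{1-t,\ -t,\ 0,\ t\}\ \text{ for } t<0 .$$
In each case the four values are distinct, so boundedness forces $\psi=1$ for $t>0$ and $\psi=0$ for $t<0$. This contradicts continuity at $0$.
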